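\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmConley}{Discrete Conley Theorem}
\newtheorem*{thmRec}{Recurrence Theorem}
\newtheorem*{thmCop}{Coppel Theorem}
\newtheorem*{thmFat}{Fatou Theorem}
\newtheorem*{thmThu}{Realization Theorem}
\newtheorem*{thmHom}{Homterval Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\DeclareMathOperator{\dist}{dist}

\title{Towers and the graphs of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graph of a map has a node for each chain-recurrence class and an edge for each pair of classes joined by a trajectory. De Leo and Yorke proved that the graph of the logistic map is a tower: any two nodes are joined. We prove that the graph of a real polynomial of degree $d+1$ is a union of at most $d$ towers, and that this bound is sharp for every $d\ge1$. We also determine exactly which finite directed graphs are graphs of continuous interval maps. Each of them is the graph of a real polynomial. Both results rest on a criterion for the existence of an edge that holds for every continuous interval map. The same criterion yields all order types of infinite towers.
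\end{abstract}

\maketitle

\section{Introduction}

A qualitative description of a dynamical system has to say what its recurrent pieces are and which of them are connected by trajectories. Smale~\cite{Sma67} recorded this information, for Axiom~A diffeomorphisms, in a directed graph, and he asked which graphs occur. Through chain-recurrence, Conley~\cite{Con78} made the construction available for all flows on compact spaces, and Norton~\cite{Nor95} did so for all continuous maps. On surfaces Smale's question has a permissive answer: Iakovoglou~\cite{Iak20} realized every finite partial order by an $\Omega$-stable diffeomorphism.

On the interval the recurrent pieces are well understood, by the work of Jonker and Rand~\cite{JR80} for unimodal maps and of Blokh~\cite{Blo95} in general. The edges were taken up by De Leo and Yorke~\cite{DLY20}. They proved that the graph of the logistic map, and of any S-unimodal map, is a tower, and that it is infinite exactly when the attractor is a solenoid. The analysis was extended to tent-like maps by Anu\v si\'c and De Leo~\cite{ADL23}, and then by De Leo and Yorke~\cite{DLY24} to continuous unimodal maps with no wandering intervals and with a restriction on attracting periodic orbits. A family with two turning points is explored numerically in~\cite{DLY21}. Cintioli, Della Corte and Farotti~\cite{CDF25} studied the order that $\eps$-chains induce on the nodes. They realized by interval maps all countable successor ordinals and the order of the Cantor set.

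In this article we allow any number of turning points, finite or infinite. There are three main results.

The first one (Thm.~\ref{thm:towers} and Thm.~\ref{thm:poly}) assigns a tower to each turning point. For any map with $d$ turning points, these $d$ towers contain all nodes except possibly some that consist of periodic points. They contain all nodes if there is no interval of periodic points and the immediate basin of each attracting periodic orbit contains a turning point. In that case the graph is infinite if and only if the map has a solenoid. No smoothness is required and wandering intervals are allowed. For a real polynomial $f$ of degree at least two no hypothesis is needed: {\em the graph is a union of at most $\deg f-1$ towers, and this number cannot be lowered}. Degree two is the theorem of~\cite{DLY20}.

The second one (Thm.~\ref{thm:class}) answers Smale's question for the interval. {\em A finite acyclic directed graph is the graph of a continuous interval map if and only if it has a layout.} A layout is a short word in the vertices, subject to three combinatorial rules (Def.~\ref{def:layout}). Every such graph is already the graph of a critically finite real polynomial. For the order induced by $\eps$-chains the criterion can be stated without words (Cor.~\ref{cor:poset}).

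The third one (Thm.~\ref{thm:inf}) says that the towers that occur as graphs of continuous interval maps are exactly those ordered like a nonempty compact nowhere dense subset of $\mathbb R$. For other infinite graphs we prove necessary conditions only (Cor.~\ref{cor:general}). We do show that, already for countable graphs, no Borel criterion exists (Cor.~\ref{cor:borel}).

The common tool is Thm.~\ref{thm:edge}: if orbits starting arbitrarily close to a node $N$ come arbitrarily close to another node $M$, then a true trajectory runs from $N$ to $M$. Several ideas in the proofs are borrowed. Comparing nodes by how closely they approach a turning point is the idea of~\cite{DLY20}. The alternative between cycles of intervals and solenoids for prolongations goes back to~\cite{Blo95}. Our treatment of exceptional points follows the classical one for mixing interval maps (see~\cite{Rue17}), and related backward orbits are built by Hant\'akov\'a and Roth~\cite{HR20}. Truncating a map at the level of a periodic orbit is a standard device of combinatorial dynamics~\cite{ALM00}.

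Sec.~2 fixes the definitions. Sec.~3.1 states the results that we quote from the literature. Our own results are in Sec.~3.2.

\section{Chain-recurrence and the graph}

Throughout, $f$ is a continuous map of a compact interval $I$ into itself. Neighborhoods and interiors are relative to $I$. We write $B_\eps(A)$ for the open $\eps$-neighborhood of $A$, and $\seg{x,y}$ for the closed interval with endpoints $x$ and $y$, in either order. A set $A$ is {\bf invariant} if $f(A)\subset A$.

\head{Definition of node.}
An {\bf $\eps$-chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, with $n\ge1$ and $|f(x_i)-x_{i+1}|<\eps$. If there is one for every $\eps>0$, then $y$ is {\bf downstream} from $x$ and $x$ is {\bf upstream} from $y$. A point downstream from itself is {\bf chain-recurrent}. On these points, being downstream from each other is an equivalence relation, whose classes are the {\bf nodes}. The {\bf downstream order} is the partial order in which $M\le N$ when the points of $M$ are downstream from those of $N$.

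\head{Definition of graph.}
A {\bf trajectory} is a sequence $t=(x_n)_{n\in\mathbb Z}$ with $f(x_n)=x_{n+1}$. Its limit sets for $n\to-\infty$ and $n\to\infty$ are $\alpha(t)$ and $\omega(t)$. The {\bf graph} of $f$ has the nodes as vertices. It has an {\bf edge} $N\to M$ between distinct nodes if some trajectory has $\alpha(t)\subset N$ and $\omega(t)\subset M$. An edge $N\to M$ implies $M<N$, so the graph is acyclic.

\head{Definition of tower.}
A {\bf tower} is a set of nodes any two of which are joined by an edge. The graph is a {\bf union of $r$ towers} if its nodes can be covered by $r$ towers. Edges between different towers are allowed.

\bigskip
We use the following standard facts freely (see~\cite{Aki93,HSZ01}). The downstream relation is closed and transitive. Each node $N$ is compact and satisfies $f(N)=N$. Any two of its points are joined, for every $\eps$, by an $\eps$-chain lying in $N$. Each set $\alpha(t)$ lies in a single node, and so does each set $\omega(x)$. We denote by $\nu(x)$ the node containing $\omega(x)$.

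\begin{thmConley}[Norton, 1995~\cite{Nor95}]
There is a continuous real function that is constant on each node, takes different values on different nodes, is increasing for the downstream order, and maps the set of chain-recurrent points onto a compact nowhere dense set.
\end{thmConley}

\section{Interval maps}

We call $f$ {\bf $d$-modal} if $I$ splits into $d+1$ maximal intervals, the {\bf laps}, on which $f$ is strictly monotone. The $d$ points separating the laps are the {\bf turning points}. By the graph of a real polynomial we mean the graph of its restriction to any nondegenerate invariant compact interval.

\subsection{Periodic orbits and polynomials}

The first two statements hold for all continuous maps of a compact interval.

\begin{thmRec}[Coven and Hedlund, 1980~\cite{CH80}]
Every point $x$ with $x\in\omega(x)$ lies in the closure of the set of periodic points.
\end{thmRec}

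\begin{thmCop}[Coppel, 1955~\cite{Cop55}]
If every fixed point of $f^2$ is fixed by $f$, then every orbit converges to a fixed point.
\end{thmCop}

The other three concern polynomials of degree at least two.

\begin{thmFat}[see {\cite[Secs.~8--10]{Mil06}}]
Let $A$ be a periodic orbit of a complex polynomial, whose multiplier is a root of unity or has modulus less than one. An orbit that converges to $A$ without landing on it enters a cycle of bounded, simply connected Fatou components. All points of this cycle converge to $A$, and one of them is a critical point.
\end{thmFat}

\begin{thmThu}[Thurston, Poirier; see {\cite[Secs.~2 and~4]{BMS21}}]
Let $F:[0,n]\to[0,n]$ be $d$-modal with $d\ge1$. Assume that $F$ maps integers to integers, is linear between consecutive integers, and maps $\{0,n\}$ into itself. Assume also that each $[i,i+1]$, or one of its iterates, contains a turning point. Then there are a real polynomial $P$ of degree $d+1$ and points $0=x_0<\dots<x_n=1$ such that $P(x_i)=x_{F(i)}$, and the critical points of $P$ are the $x_i$ for which $i$ is a turning point of $F$.
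\end{thmThu}

\begin{thmHom}[see~\cite{dMvS93,Mil06}]
If all complex critical points of a real polynomial are strictly preperiodic, then the iterated preimages of the turning points are dense in each nondegenerate invariant compact interval.
\end{thmHom}

The last statement combines two facts: all periodic orbits of such a polynomial are repelling, and polynomials have no wandering intervals.

\subsection{Chain-recurrence and graph for interval maps}

We begin with the properties of edges shared by all continuous maps. We then apply them to towers, to finite graphs and to infinite graphs.

\head{Cycles and solenoids.}

\begin{definition}
A {\bf cycle} of period $k$ is a union of $k$ disjoint compact intervals $J_i$, $i\in\mathbb Z/k\mathbb Z$, possibly reduced to points, with $f(J_i)\subset J_{i+1}$. A {\bf solenoid} is the intersection of a decreasing sequence of cycles whose periods are unbounded.
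\end{definition}

A nonempty invariant subset of a cycle meets all of its components. Hence a cycle contained in another one has at least the same period, and a solenoid contains no periodic point. Moreover, {\em a solenoid meets exactly one node}. Indeed, it contains the limit sets of its points, and two nodes that meet it both meet the shortest component of each of the cycles, so they are at distance zero.

\begin{definition}
For a node $N$, let $D(N)$ be the set of points downstream from $N$. The {\bf prolongation} of $N$ is
$$
U(N)=\bigcap_{\eps>0}\overline{V_\eps(N)},\qquad\text{where}\quad V_\eps(N)=\bigcup_{n\ge0}f^n(B_\eps(N)).
$$
\end{definition}

\begin{proposition}\label{prop:cycle}
Each of $U(N)$ and $D(N)$ contains $N$ and is a cycle or a solenoid.
\end{proposition}

\begin{proof}
Let $D_\eps$ be the set of last points of $\eps$-chains that start in $N$. Then $\overline{D_\eps}\subset D_{2\eps}$ and $D(N)=\bigcap_\eps\overline{D_\eps}$. Both $V_\eps(N)$ and $D_\eps$ are invariant and contain $B_\eps(N)$.

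Every component of either set meets $N$. For $V_\eps(N)$ this holds because it is the union of the intervals $f^n(B_\eps(x))$, $x\in N$. For $D_\eps$, induction on $n$ shows that the point $x_n$ of a chain is in the same component as $f^n(x_0)$. Since $B_\eps(N)$ has finitely many components, so do the two sets and their closures.

The map $f$ acts on the components of either closure. Sufficiently fine chains in $N$ follow this action, and they lead from any component to any other. So the closure is a cycle. Now let $\eps\to0$. If the periods are unbounded, the intersection is a solenoid. Otherwise they are eventually constant, and the intersection is a cycle.
\end{proof}

The next proposition shows that a cycle can be left only through a periodic orbit on its boundary.

\begin{proposition}[Gate Proposition]\label{prop:gate}
Let $J$ be a component of a cycle $C$, and let $M$ be a node that meets $C$. If every periodic orbit in $M\cap C$ meets the interior of $J$, then $U(M)\subset C$.
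\end{proposition}

\begin{proof}
Let $k$ be the period of $C$, and put $r=3k$ and $M_0=M\cap C$. The orbit of a point of $M_0$ visits $J$ three times before time $r$. One of these visits is in the interior of $J$. Otherwise two of them would coincide and give a periodic orbit in $M_0$ that misses the interior. Hence $M_0$ has a neighborhood $O$ with $f^r(O)\subset C$. In particular $f^r(M\cap O)\subset M_0$.

Take $\delta$ with $B_\delta(M_0)\subset O$. For small $\eps$, each $\eps$-chain $x_0,\dots,x_r$ ends within $\delta$ of $f^r(x_0)$. By induction, an $\eps$-chain in $M$ that starts in $M_0$ is in $B_\delta(M_0)$ at all times divisible by $r$. Since $M_0$ is invariant, the whole chain is as close to $M_0$ as we wish when $\delta$ and $\eps$ are small. Such chains reach every point of $M$, so $M=M_0$.

For small $\eps$ we now have $V_\eps(M)\subset C\cup\bigcup_{n<r}f^n(B_\eps(M))$. Letting $\eps\to0$ gives $U(M)\subset C\cup M=C$.
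\end{proof}

\begin{proposition}\label{prop:per}
\begin{enumerate}
\item If the graph is finite and a node $M$ meets a cycle $C$, then $M\cap C$ contains a periodic point. This applies in particular to $C=I$.
\item If $D(N)$ is a cycle of period $k$, then $N$ contains a fixed point of $f^{2k}$.
\end{enumerate}
\end{proposition}

In the proof, and once more later, we use an elementary remark.
\begin{itemize}
\item[$(*)$] If a continuous map $h$ fixes $u<v$ and $h(x)>x$ on $(u,v)$, then each point of $(u,v)$ has a backward orbit converging to $u$. If $h(x)<x$ on $(u,v)$, the same holds with $v$.
\end{itemize}
Indeed, in the first case each $y\in(u,v)$ has a preimage in $(u,y)$, and a decreasing backward orbit converges to a fixed point.

\begin{proof}
(1) Let $k$ be the period of $C$ and $J$ a component. The nonempty compact set $M\cap J$ is invariant under $f^k$, so it contains a recurrent point of $f^k$. By the Recurrence Theorem, this point is a limit of periodic points in $J$. The nodes are finitely many disjoint compact sets, so these periodic points eventually belong to $M$.

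(2) Let $J$ be a component of $D(N)$, let $g=f^k|_J$, and let $X$ be the set of fixed points of $g^2$. Suppose that $X\cap N=\emptyset$. The points of $X$ are downstream from $N$, so none of them is upstream from $N$. Hence the set $Y$ of points of $J$ downstream from some point of $X$ is disjoint from $N$.

The set $Y$ is compact and $g$-invariant. By $(*)$ it contains every interval between consecutive points of $X$. So $X$ lies in one component $Y_0$ of $Y$, and $g(Y_0)\subset Y_0$. Collapsing $Y_0$ to a point, we obtain an interval map whose square has only one fixed point. By the Coppel Theorem, every $g$-orbit approaches $Y_0$. This is false for the orbits in $N\cap J$.
\end{proof}

\head{Edges.}

\begin{theorem}[Edge Theorem]\label{thm:edge}
Let $N$ and $M$ be distinct nodes of a continuous interval map. There is an edge $N\to M$ if and only if $M$ meets $U(N)$.
\end{theorem}

\begin{proof}
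Write $U=U(N)$. A trajectory with $\alpha(t)\subset N$ lies in every $V_\eps(N)$, so $\omega(t)\subset U$. This proves one implication. Assume now that $M$ meets $U$. Then $U$ meets two nodes, so it is a cycle. We consider only numbers $\delta>0$ smaller than the distances between its components, and we set
$$
E_\delta=\bigcup_{n\ge0}f^n\bigl(B_\delta(N)\cap U\bigr)\subset U .
$$

{\em Step 1: $E_\delta$ is dense in $U$.}
Take $\rho\in(0,\delta)$ so small that every endpoint of a component of $U$ within $2\rho$ of $N$ belongs to $N$. Choose $\eta\in(0,\rho)$ with $f(B_\eta(N))\subset B_\rho(N)$, and then $\eps\in(0,\eta)$ with $V_\eps(N)\subset B_\eta(U)$.

A point $y\in V_\eps(N)\setminus U$ is within $\eta$ of an endpoint of a component of $U$. If also $y\in B_\rho(N)$, that endpoint belongs to $N$, and so $f(y)\in B_\rho(N)$. Therefore an orbit starting in $B_\eps(N)$ stays in $B_\rho(N)$ up to and including its first visit to $U$. This gives $V_\eps(N)\subset B_\rho(N)\cup E_\delta$, hence $U\subset\overline{B_\rho(N)}\cup\overline{E_\delta}$. Let $\rho\to0$ and use $N\subset E_\delta$.

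It follows that $U\subset\overline{B_\delta(N)}\cup f(U)$ for every $\delta$. Since $N=f(N)$, we get $f(U)=U$.

{\em Step 2: the exceptional set.}
The set $B_\delta(N)\cap U$ has finitely many components, and it is the union of the intervals $B_\delta(x)\cap U$, $x\in N$. So each component of $E_\delta$ meets $N$, and there are finitely many of them. By Step~1, $Z_\delta=U\setminus E_\delta$ is finite.

As $E_\delta$ is invariant, $f^{-1}(Z_\delta)\cap U\subset Z_\delta$. As $f(U)=U$, this gives $Z_\delta\subset f(Z_\delta)$, so $f$ permutes $Z_\delta$. Thus $Z=\bigcup_\delta Z_\delta$ is a union of periodic orbits $P$, each disjoint from $N$ and satisfying
\begin{equation}\label{eq:exc}
f^{-1}(P)\cap U=P .
\end{equation}

{\em Step 3: it suffices to find $y\in U\setminus Z$ with $\nu(y)=M$.}
Such a point is not in $N$ and lies in every $E_\delta$. So it has iterated preimages in $U$ arbitrarily close to $N$. These preimages $y'$ again lie in $U\setminus Z$, because $Z$ is invariant, and they satisfy $\nu(y')=M$. Repeating the choice, we obtain a trajectory $t$ through $y$ such that $\alpha(t)$ meets $N$. Since $\alpha(t)$ lies in one node, $\alpha(t)\subset N$.

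{\em Step 4: existence of $y$.}
Take $z\in M\cap U$. If $z\notin Z$, let $y=z$. Otherwise $z$ has a periodic orbit $P$, of period $n$, that satisfies \eqref{eq:exc}. Let $J=[a,b]$ be the component of $U$ containing $z$. Then $f^n$ maps $J$ onto $J$, and $z$ is its own only preimage in $J$. So $f^n$ permutes the components of $J\setminus\{z\}$, and $h=f^{2n}$ preserves each of them.

Take $\delta<\dist(P,N)$. By \eqref{eq:exc}, the compact set $A=\bigcup_{i<2n}f^i(\overline{B_\delta(N)}\cap U)$ misses $z$. By Step~1, the $h$-iterates of $A\cap J$ accumulate at $z$. Up to reflection, there is therefore $t_0\in[a,z)$ such that $z$ is in the closure of $\bigcup_j h^j([a,t_0])$. Define
$$
t_{j+1}=\max h([a,t_j])<z .
$$
Then $h^j([a,t_0])\subset[a,t_j]$, so $\sup t_j=z$. The sequence $t_j$ is an orbit of a nondecreasing function and does not attain its supremum. Hence it is strictly increasing.

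For $j\ge1$ we have $h\le t_j$ on $[a,t_{j-1}]$. So the value $t_{j+1}$ is attained in $[t_{j-1},t_j]$, and $h([t_{j-1},t_j])\supset[t_j,t_{j+1}]$. By compactness, some $y$ has $h^j(y)\in[t_j,t_{j+1}]$ for all $j\ge0$. This point is not periodic, so $y\notin Z$. Finally $\omega(y)=P\subset M$.
\end{proof}

Edges need not be transitive, as one sees from an increasing map with a fixed point that attracts from one side and repels on the other. The failure is limited, however, and so is the complexity of the downstream order.

\begin{corollary}\label{cor:general}
For every continuous interval map the following hold.
\begin{enumerate}
\item For each node $N$, all but at most two of the nodes $M$ with $N\to M$ have the property that $M\to M'$ implies $N\to M'$.
\item The downstream order is the intersection of two linear orders.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If an edge leaves $N$, then $U(N)$ is a cycle. Fix a component $J$. If $N\to M$ and $M$ contains no endpoint of $J$, then $U(M)\subset U(N)$ by Prop.~\ref{prop:gate}. Now apply Thm.~\ref{thm:edge}.

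(2) Let $I_N=[a_N,b_N]$ be the component of $D(N)$ that contains $\min N$. If $M<N$, then $D(N)$ is a cycle, and its leftmost component contains both $\min N$ and $\min M$. Since $D(M)\subset D(N)$, we get $I_M\subset I_N$. Conversely, $I_M\subset I_N$ implies $M\le N$. So the downstream order is inclusion of the intervals $I_N$. As in~\cite{DM41}, this is the intersection of the lexicographic orders of the pairs $(-a_N,b_N)$ and $(b_N,-a_N)$.
\end{proof}

\head{Towers.}
In this part $f$ is $d$-modal. For a node $N$, let
$$
R(N)=\{y\in I:\ \nu(y)=N\ \text{ or }\ N\to\nu(y)\}.
$$
By the Edge Theorem, $U(N)\subset R(N)$.

\begin{definition}
A node $N$ is {\bf attached} to a turning point $c$ if there is a point $x$ with $\nu(x)=N$ such that $\seg{c,x}$ lies in $R(N)$ and contains no other turning point. We allow $x=c$. A node attached to no turning point is {\bf free}.
\end{definition}

If an interval in $R(N)$ contains a turning point and a point $x$ with $\nu(x)=N$, then $N$ is attached to a turning point of that interval closest to $x$.

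\begin{proposition}\label{prop:attached}
The nodes attached to a given turning point $c$ form a tower.
\end{proposition}

\begin{proof}
Let $N\ne N'$ be attached to $c$ through the points $x$ and $x'$. The intervals $f(\seg{c,x})$ and $f(\seg{c,x'})$ have $f(c)$ as an endpoint and lie on the same side of it. So one contains the other, say the first contains the second. Then $f(x')=f(y)$ for some $y\in\seg{c,x}\subset R(N)$. Hence $\nu(y)=N'$, and $N\to N'$.
\end{proof}

\begin{proposition}\label{prop:free}
If $N$ is free, then $U(N)$ is a cycle that contains no turning point. If $k$ is its period, $f^{2k}$ fixes every point of $N$.
\end{proposition}

\begin{proof}
If a cycle of period $k$ contains no turning point, then $f^{2k}$ is increasing on each component, and all orbits in the cycle converge to periodic orbits. Hence every solenoid contains a turning point $c$. If $U(N)$ were a solenoid, we would have $\nu(c)=N$, and $N$ would be attached to $c$.

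So $U(N)$ is a cycle. Its components lie in $R(N)$ and meet $N$, so they contain no turning point. Let $h=f^{2k}$, and let $x\in N$ lie in the component $[a,b]$. Suppose that $h(x)>x$. Then $h([x,b])\subset[h(x),b]$, so no sufficiently fine $h$-chain in $[a,b]$ returns from $x$ to $x$. But we get such chains by running twice through a fine $f$-chain in $N$ from $x$ to $x$ and keeping every $2k$-th point. The case $h(x)<x$ is symmetric.
\end{proof}

\begin{definition}
The {\bf basin} of a periodic orbit $A$ is $\{x:\omega(x)=A\}$. The components of the basin that meet $A$ form the {\bf immediate basin}. The orbit is {\bf attracting} if these components are not points, so that one-sided attraction is included. An attracting orbit is {\bf inessential} if its immediate basin contains no turning point.
\end{definition}

\begin{theorem}\label{thm:towers}
Let $f$ be a $d$-modal map.
\begin{enumerate}
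\item The nodes that contain a non-periodic point can be covered by $d$ towers.
\end{enumerate}
Assume further that no iterate of $f$ is the identity on a nondegenerate interval, and that the number $e$ of inessential attracting orbits is finite. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item The graph is a union of at most $d+2e-e'$ towers, where $e'$ is the number of inessential orbits whose immediate basin contains an endpoint of $I$.
\item The graph is infinite if and only if $f$ has a solenoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Props.~\ref{prop:attached} and~\ref{prop:free}.

Under the further assumptions, each $f^n$ has finitely many fixed points. Otherwise some lap of $f^n$, necessarily increasing, would contain infinitely many intervals between consecutive fixed points. Each of these lies in the basin of the orbit of one of its endpoints. But there are at most $d+e$ attracting orbits.

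(2) Let $N$ be free. By Prop.~\ref{prop:free} it is finite, so it is a single periodic orbit. If it is attracting, it is inessential, since $\nu(c)\neq N$ for every turning point $c$.

Suppose that $N$ is not attracting. Let $p\in N$ have period $n$, and put $h=f^{2n}$. Near $p$ the map $h$ is increasing and has no other fixed point, so it moves points away from $p$. Hence the component $J$ of $U(N)$ containing $p$ is a neighborhood of $p$. The map $h:J\to J$ is increasing, so it has a fixed point $q\in J$ next to $p$, and $q$ attracts all points between $p$ and $q$. Thus the orbit $A$ of $q$ is attracting, and $N\to\nu(q)$.

Let $B_i$ be the component of the basin of $A$ that contains $f^i(q)$. The point $f^i(p)$ is in the closure of $B_i$ but not in $B_i$. The interval $B_i\cup\{f^i(p)\}$ lies in $R(N)$, so it contains no turning point. Hence $A$ is inessential, and $N$ contains an endpoint of every component of its immediate basin.

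For a given $A$ there are at most two such nodes $N$. There is at most one if some $B_i$ contains an endpoint of $I$. Each of them has an edge to the node containing $A$. Together with that node they are therefore covered by two towers, or by one in the second case. This accounts for all free nodes with $2e-e'$ towers. Prop.~\ref{prop:attached} covers the others.

(3) Let $S=\bigcap C_n$ be a solenoid. Dropping the first cycles, we may assume that every turning point in $C_n$ belongs to $S$. Let $H_n$ be the union of the convex hulls of the sets $S\cap J$, over the components $J$ of $C_n$. On each hull, $f$ attains its extreme values at points of $S$. So $H_n$ is a cycle. Its endpoints lie in $S$ and are not periodic. By Prop.~\ref{prop:gate}, the node that meets $S$ lies in every $H_n$, hence in $S$. It has no periodic point, so the graph is infinite by Prop.~\ref{prop:per}(1).

Conversely, suppose that the graph is infinite and that there is no solenoid. Each $D(N)$ is then a cycle, of some period $k(N)$. By Prop.~\ref{prop:per}(2), each value of $k(N)$ is taken by finitely many nodes. By (2) there is an infinite tower, and we choose nodes $N_i$ in it with $k(N_i)$ strictly increasing. Any two of the cycles $D(N_i)$ are nested, and the one of larger period must be the smaller. So their intersection is a solenoid, a contradiction.
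\end{proof}

\begin{theorem}\label{thm:poly}
The graph of a real polynomial $f$ of degree at least two is a union of at most $\deg f-1$ towers. It is infinite if and only if $f$ has a solenoid. In every degree there is a polynomial for which $\deg f-1$ towers are needed.
\end{theorem}

\begin{proof}
Let $d$ be the number of turning points of $f|_I$, and let $A$ be an inessential attracting orbit. Its basin is uncountable, so some orbit in $I$ converges to $A$ without landing on it. Hence the multiplier of $A$ lies in $[-1,1]$. By the Fatou Theorem, this orbit visits infinitely often a Fatou component $\Omega$ that contains a critical point $c$ and is attracted to $A$.

The domain $\Omega$ is simply connected and symmetric about $\mathbb R$, so $\Omega\cap\mathbb R$ is an interval. The interval $\Omega\cap I$ lies in the basin of $A$ and accumulates on $A$. So it lies in the immediate basin, and $c$ is not one of the $d$ turning points. There are three cases.
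\begin{itemize}
\item If $c$ is not real, then $\bar c\in\Omega$ is a second critical point.
\item If $c$ lies strictly between the endpoints of $I$, it is a zero of $f'$ of even order.
\item Otherwise $\Omega\cap\mathbb R$ contains an endpoint of $I$.
\end{itemize}
Different orbits $A$ attract different critical points. Counting the zeros of $f'$ with multiplicity, we find that $e$ is finite and that $d+2e-e'\le\deg f-1$. Thm.~\ref{thm:towers} now gives the first two claims.

For the last claim, fix $d\ge1$. Name the integers $1,\dots,2d$ from left to right as follows: first the $u_i$ with $i\le d$ even, then $c_1,\dots,c_d$, then the $u_i$ with $i\le d$ odd. In the first group the indices increase. In the last group they increase if $d$ is even and decrease if $d$ is odd. Set $F(c_i)=u_i$, $F(u_i)=c_i$ and $F(0)=0$. Set $F(2d+1)=2d+1$ for $d$ even and $F(2d+1)=0$ for $d$ odd, and interpolate linearly.

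The turning points of $F$ are exactly the $c_i$, and every unit interval has an endpoint among the $c_i$ and $u_i$. The Realization Theorem gives a polynomial of degree $d+1$ that preserves $[0,1]$ and has $d$ superattracting orbits of period two there. Each of them is a node with no outgoing edge. No tower contains two of them.
\end{proof}

\head{Finite graphs.}
Let $G$ be a nonempty finite acyclic directed graph. For a vertex $x$, let $G[x]$ consist of $x$ and all $y$ with $x\to y$.

\begin{definition}\label{def:layout}
A {\bf layout} of $G$ is a word $w_1\cdots w_m$ whose letters are vertices, together with an interval of indices $W_x$ for each vertex $x$, such that:
\begin{itemize}
\item[(L1)] consecutive letters are joined by an edge, in one direction or the other;
\item[(L2)] $W_x$ contains all occurrences of $x$, and the set of letters occurring in $W_x$ is $G[x]$;
\item[(L3)] if $x\to y$ and $y$ is neither the first nor the last letter of $W_x$, then $W_y\subset W_x$.
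\end{itemize}
\end{definition}

For example, the word $xyz$ with $W_x=[1,3]$, $W_y=[2,3]$ and $W_z=\{3\}$ is a layout of a tower. With $W_x=[1,2]$ instead, it is a layout of the path $x\to y\to z$.

If $y\ne x$ occurs between two occurrences of $x$, then $x\to y$. So a layout has no subsequence $xyxy$, and by (L1) it has no immediate repetition. Such a word in $n$ letters has length at most $2n-1$~\cite{DS65}. The existence of a layout can therefore be decided by a finite search.

\begin{proposition}\label{prop:nec}
If the graph of a continuous interval map is finite, it has a layout.
\end{proposition}

\begin{proof}
Let $K$ be the set of the leftmost points of all periodic orbits. Distinct nodes are at positive distance. So $K$ splits into finitely many maximal runs $K_1<\dots<K_m$, each contained in a single node. Let $w_i$ be the node containing $K_i$.

(L1). Pick $a\in K_i$ and $b\in K_{i+1}$, with a common period $n$. Consider the truncated map $g=\max(f,a)$. The orbits of $a$ and $b$ are also orbits of $g$. A periodic orbit of $g$ either contains $a$, or lies strictly to the right of $a$. In both cases it is a periodic orbit of $f$ contained in $[a,\infty)$. If it meets $[a,b]$, its leftmost point is in $K\cap[a,b]\subset K_i\cup K_{i+1}$.

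So the fixed points of $g^n$ in $[a,b]$ split into two nonempty disjoint compact sets, one in $w_i$ and one in $w_{i+1}$. A closest pair, with one point from each set, consists of consecutive fixed points. By $(*)$ we can name them $s$ and $t$ so that $t$ is in the closure of $\bigcup_jg^j(B_\eps(s))$ for every $\eps$.

We claim that this union lies in $V=V_\eps(\nu(s))$. If $a\in V$, then $g(V)\subset V$. If $a\notin V$, each interval $f^j(B_\eps(s))\subset V$ contains $f^j(s)\ge a$ and misses $a$. It then lies to the right of $a$, and $g^j=f^j$ on $B_\eps(s)$. This proves the claim. Hence $t\in U(\nu(s))$, and the Edge Theorem gives $\nu(s)\to\nu(t)$.

(L2). Each node $N$ contains a periodic point by Prop.~\ref{prop:per}(1), so $U(N)$ is a cycle. Let $J_N$ be its leftmost component, and set
$$
W_N=\{i:\ K_i\cap J_N\ne\emptyset\}.
$$
This is an interval of indices. A periodic orbit lies in $U(N)$ if and only if its leftmost point is in $J_N$. So $W_N$ contains all occurrences of $N$, and its letters are the nodes with a periodic orbit in $U(N)$. By Prop.~\ref{prop:per}(1) these are the nodes that meet $U(N)$. Now (L2) follows from the Edge Theorem.

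(L3). Let $N\to M$, where $M$ is neither the first nor the last letter of $W_N$. Then no periodic orbit in $M\cap U(N)$ has its leftmost point at an endpoint of $J_N$. By Prop.~\ref{prop:gate}, $U(M)\subset U(N)$. Both $J_M$ and $J_N$ contain $\min M$, so $J_M\subset J_N$ and $W_M\subset W_N$.
\end{proof}

For the converse, fix a layout of $G$ with $m\ge2$. We build a map $F$ of $[1,m]$, and we regard each $W_x$ as a real interval. By (L1), each interval $[i,i+1]$ can be written as $\seg{s,t}$ with $w_s\to w_t$. We call it a {\bf link} with {\bf source} $s$ and {\bf target} $t$. We need the following observation.
\begin{itemize}
\item[$(**)$] If $w_i=x$, then a link with endpoint $i$ lies in $W_x$ if and only if $i$ is its source.
\end{itemize}
Let $y$ be the letter at the other endpoint. If the link lies in $W_x$, then $x\to y$ by (L2). If $x\to y$ and the link is not in $W_x$, then $y$ also occurs in $W_x$, on the other side of $i$. This gives $y\to x$, which is impossible.

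Consider a link $\seg{s,t}$ with $w_s=x$. Moving from $s$ in the direction of $t$, let $j$ be the first index after $s$ that carries the letter $x$ or is an end of $W_x$. It exists by $(**)$, and it may equal $t$. Put $s_r=s+r(t-s)/5$ and define
$$
s\mapsto s,\qquad s_1\mapsto j,\qquad s_2\mapsto s_3,\qquad s_3\mapsto t,\qquad s_4\mapsto s_3,\qquad t\mapsto t .
$$
Let $F$ be linear between these points. It maps the link onto $\seg{s,j}\subset W_x$. All slopes of $F$ are at least $2$ in absolute value. Its turning points are the four points $s_1,\dots,s_4$ of each link, and they all land on fixed integers.

\begin{proposition}\label{prop:suf}
The graph of $F$ is isomorphic to $G$, and its downstream order is reachability in $G$.
\end{proposition}

\begin{proof}
Call $\seg{s_2,t}$ the {\em target part} of a link, and the rest of the link its {\em source part}. Give the points of the source part the color $w_s$, and those of the target part the color $w_t$. Each index $i$ then has color $w_i$, and all colors in $W_x$ belong to $G[x]$. A target part is mapped onto its subinterval $\seg{s_3,t}$, on which $F$ is conjugate to the full tent map.

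{\em Step 1: each $W_z$ is invariant.}
Let $\seg{s,t}\subset W_z$ be a link, with $w_s=x$. Its image lies in $W_x$, so we may assume that $W_x\not\subset W_z$. Then $z\to x$, and by (L3) an end $r$ of $W_z$ carries the letter $x$. By acyclicity $z$ does not occur in $W_x$, so neither interval contains the other. Hence $W_x\cap W_z=\seg{l,r}$, where $l$ is an end of $W_x$. The search that defines $j$ cannot pass $l$ or $r$. So $\seg{s,j}\subset W_z$.

{\em Step 2: the occurrences of $x$ lie in one node $N_x$, and each point of $W_x$ has a backward orbit converging to one of them.}
This is clear if $W_x$ is a point. Otherwise the occurrences of $x$ cut $W_x$ into segments. Let $s$ be an endpoint with letter $x$ of one of these. By $(**)$, $s$ is the source of the adjacent link in the segment, and the segment is $\seg{s,j}$. The expanding linear branch $\seg{s,s_1}\to\seg{s,j}$ gives each of its points a backward orbit converging to $s$. In particular, consecutive occurrences of $x$ are downstream from each other.

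{\em Step 3: if $N_y\le N_x$, then $y$ is reachable from $x$ in $G$.}
Let $Q$ be the set of vertices reachable from $x$, including $x$. Let $O$ be the set of points with color in $Q$. It consists of the links whose source has its letter in $Q$, and of the target parts of some other links. So $O$ is closed, and its only boundary points are the points $s_2$ of these other links. A target part is mapped to its subinterval $\seg{s_3,t}$. A source part of color $v\in Q$ is mapped into $W_v$, which is a union of whole links in $O$. So $F$ maps $O$ into its interior, and fine chains cannot leave $O$.

Since $G$ is acyclic, it follows that the nodes $N_x$ are distinct.

{\em Step 4: along the orbit of any point $p$ the color is eventually equal to some $x$, and $\nu(p)=N_x$.}
At each step the color stays the same or follows an edge. So we may assume that it always equals $x$. If the orbit hits an index, we are done. If it enters a target part, it ends up in a transitive interval $\seg{s_3,t}$ with $w_t=x$, and this interval lies in $N_x$.

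Otherwise the orbit stays in source parts of color $x$ and avoids the indices. Let $S$ be the source part containing $p$, with $s$ and $j$ as above. The source parts of color $x$ in $\seg{s,j}$ are $S$ and, if $w_j=x$, a part $S'$ containing $j$. Both are mapped into $\seg{s,j}$, so the orbit remains in them. The two linear branches on $\overline S$ have images $\seg{s,j}$ and $\seg{s_3,j}$. Each image contains whichever of $\overline S,\overline{S'}$ it meets, and the same holds for the branches on $\overline{S'}$.

We can therefore pull back $s$ or $j$, whichever belongs to the part containing $F^n(p)$, along the orbit of $p$. This gives a point within $2^{-n}$ of $p$ that lands in $N_x$. So $p$ is upstream from $N_x$. By Step~2 it is also downstream from $N_x$, and hence $p\in N_x$.

In particular, the $N_x$ are all the nodes.

{\em Step 5: the edges.}
If $z\to y$ in $G$, then $y$ occurs in $W_z$, and $N_z\to N_y$ by Step~2. With Step~3, this also identifies the downstream order.

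For the converse, let $C$ be the union of $W_z$ and the target parts of color $z$. It is an interval, and it is invariant by Step~1. By $(**)$, all occurrences of $z$ are in its interior. So a boundary point of $C$ is either an index with another letter, which is not in $N_z$, or a point $s_2$, which is not periodic. Prop.~\ref{prop:gate} gives $U(N_z)\subset C$. All colors in $C$ belong to $G[z]$. By Step~4, an edge $N_z\to N_y$ forces $y\in G[z]$.
\end{proof}

\begin{theorem}[Classification Theorem]\label{thm:class}
For a nonempty finite acyclic directed graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is the graph of a continuous interval map.
\item $G$ has a layout.
\item $G$ is the graph of a real polynomial whose critical points are all real, simple and strictly preperiodic.
\end{enumerate}
If $G$ has $n\ge2$ vertices, the polynomial can be taken of degree at most $8n-7$.
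\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Prop.~\ref{prop:nec}. A single vertex is the graph of $4x(1-x)$ on $[0,1]$. So assume (2) with $n\ge2$, and take the map $F$ of Prop.~\ref{prop:suf}. After an affine change of variable that sends the points $s_r$ to integers, the Realization Theorem applies. It gives a polynomial $P$ of degree $4(m-1)+1\le8n-7$, with critical points as in (3).

The increasing bijection between the marked points of $F$ and those of $P$ commutes with the maps. It lifts, lap by lap, to an increasing bijection between their iterated preimages, which still commutes with the maps. These preimages are dense for $F$ by expansion, and for $P$ by the Homterval Theorem. So the bijection extends to a conjugacy between $F$ and $P|_{[0,1]}$, and the two graphs are isomorphic.
\end{proof}

One may also define edges through $\eps$-chains, as in~\cite{DLY24}. The graph is then the downstream order, and the criterion takes a simpler form. In a partially ordered set, write ${\downarrow}x=\{y:y\le x\}$. Call a subset {\bf connected} if any two of its elements are joined within it by a sequence whose consecutive terms are comparable.

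\begin{corollary}\label{cor:poset}
A nonempty finite partially ordered set is the downstream order of a continuous interval map if and only if:
\begin{enumerate}
\item it is connected;
\item each set ${\downarrow}x\cap{\downarrow}y$ is empty or connected;
\item its elements can be listed so that each ${\downarrow}x$ occupies consecutive places.
\end{enumerate}
\end{corollary}

\begin{proof}
For necessity, take the word of Prop.~\ref{prop:nec}. We have $w_i\le N$ if and only if $K_i$ meets the leftmost component of the cycle $D(N)$. So the indices with letter in ${\downarrow}N$ form an interval. Consecutive letters are comparable, which gives (1) and (2). Keeping one occurrence of each letter gives (3).

For sufficiency, take a list as in (3), and let $a,b$ be consecutive and incomparable. Every connected subset containing $a$ and $b$ contains a common upper bound for them. Indeed, it contains two comparable elements on opposite sides of the cut between $a$ and $b$, and by (3) the larger one is above both $a$ and $b$. So common upper bounds exist by (1). By (2), any two of them lie above a third. Hence $a$ and $b$ have a least upper bound $z$.

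Insert $z$ between $a$ and $b$, and do this for all such pairs. The resulting word satisfies (L1) for the graph with edges $x\to y$, $x>y$. An inserted letter belongs to ${\downarrow}x$ if and only if both of its neighbors do. So the indices with letter in ${\downarrow}x$ form an interval $W_x$, and (L2) and (L3) hold. Apply Prop.~\ref{prop:suf}, the case of one element being trivial.
\end{proof}

For example, two incomparable elements above two other incomparable elements violate (2). Three incomparable elements above a fourth violate (3). The graph whose only edges are $x\to y_i\to z_i$, $i=1,2,3$, is excluded by Cor.~\ref{cor:general}(1), although its transitive closure occurs.

\head{Infinite graphs.}
A tower is linearly ordered by its edges. For continuous maps, the Discrete Conley Theorem turns out to be the only restriction on this order.

\begin{theorem}\label{thm:inf}
A tower is the graph of a continuous interval map if and only if it is order-isomorphic to a nonempty compact nowhere dense subset of $\mathbb R$. In particular, there are uncountable towers.
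\end{theorem}

\begin{proof}
Necessity follows from the Discrete Conley Theorem. Conversely, let $K$ be such a set. The case of one point is trivial, so assume that $\min K=0$ and $\max K=1$. By compactness, for each $n$ there is $\eta_n>0$ such that every closed interval of length $1/n$ in $[0,1]$ contains a point at distance at least $\eta_n$ from $K$. Set
$$
\varphi(r)=\sup_{n\ge1}\frac2n\min\Bigl(1,\frac r{\eta_n}\Bigr),\qquad
f(x)=\max\bigl(0,\ x-\varphi(\dist(x,K))\bigr).
$$
Then $f$ is continuous, $f(x)=x$ on $K$, and $f(x)<x$ elsewhere. For $x\notin K$ we have $f([0,x])\subset[0,x)$, so fine chains starting in $[0,x]$ continue in $[0,x)$. Hence the nodes are the single points of $K$.

Let $t\in K$ with $t>0$. The closure of $V_\eps(\{t\})$ is an invariant interval, with left endpoint $z<t$. Suppose that $z>0$. Take $n$ with $1/n<t-z$, and $x\in[z,z+1/n]$ with $\dist(x,K)\ge\eta_n$. Then $f(x)<z$, a contradiction. So $U(\{t\})\supset[0,t]$. By the Edge Theorem there is an edge from $t$ to every smaller point of $K$.
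\end{proof}

We do not classify all infinite graphs. The last statement shows that, even for countable graphs, a classification cannot consist in the existence of a countable word subject to Borel conditions.

\begin{corollary}\label{cor:borel}
The set of directed graphs on $\mathbb N$ that are isomorphic to the graph of a continuous interval map is not an analytic subset of $2^{\mathbb N\times\mathbb N}$.
\end{corollary}

\begin{proof}
Given a linear order $L$ on $\mathbb N$, form $L'$ by replacing each point with a copy of $\mathbb N$ and adding a maximum. If $L$ is a well-order, then $L'$ is a countable successor ordinal, so it is isomorphic to a countable compact subset of $\mathbb R$. Otherwise $L'$ has an infinite strictly decreasing sequence. This sequence has no infimum, because every element but the maximum has an immediate successor. So $L'$ is not isomorphic to a compact subset of $\mathbb R$.

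By Thm.~\ref{thm:inf}, the tower ordered as $L'$ is the graph of an interval map exactly when $L$ is a well-order. This tower depends continuously on $L$, and the set of well-orders is not analytic~\cite{Kec95}.
\end{proof}

\end{document}
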